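\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Eu}{\mathsf E}

\begin{document}

\begin{center}
{\large\bf FOLIATION-PRESERVING STRUCTURE AND RESIDUAL SYMMETRIES\\
OF TWO-DIMENSIONAL SUPERGRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A super-Weyl invariant effective action of 2d supergravity is constructed which
keeps one local supersymmetry with a completely arbitrary parameter, together with
all diffeomorphisms preserving a timelike foliation. These symmetries fix it
uniquely. No super-Weyl invariant scheme keeps two such supersymmetries, and no
area-preserving one keeps any. We also find all transitive analytic Lie algebras
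of vector fields compatible with super-Weyl invariance. The only obstruction is
the projective algebra $sl(3,\mathbb R)$.
\end{abstract}

\section{Introduction}

Weyl invariance and general covariance cannot both survive in a two-dimensional
conformal theory with non-zero central charge \cite{Pol}. Local counterterms decide
how the loss is shared. In supergravity the same conflict arises between the
super-Weyl transformations \cite{Howe} on one side, and diffeomorphisms and local
supersymmetry on the other.

For the bosonic theory one resolution is well known \cite{KMM,Jac}. The functionals
\begin{equation}
W[g]\propto\int R\,\frac1\Box\,R,\qquad
\widetilde W[g]=W\big[g/\sqrt{|g|}\big]
\end{equation}
differ by a local Liouville term. The second is invariant under Weyl rescalings
and under diffeomorphisms with constant Jacobian.

Karakhanyan \cite{Kar} carried this over to supergravity and asked which
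superdiffeomorphisms are compatible with super-Weyl symmetry. In his scheme they are
the area-preserving diffeomorphisms and the supersymmetries whose parameter solves a
Dirac equation. Kamimura and Kuriki \cite{KK} computed the anomaly of that scheme.
They observed that the Dirac equation has no solution in terms of an arbitrary
function, and concluded that local supersymmetry is fully anomalous there. A second
super-Weyl invariant scheme, with a super-Virasoro anomaly, was studied by Fujiwara,
Igarashi and Suzuki \cite{FIS} (see \cite{AGN} for super Riemann surfaces). Its
surviving spinor parameters are linear in one coordinate, so again no arbitrary
function of two variables is left.

Two other known facts are relevant. A term quadratic in the spin connection
exchanges the Weyl and Lorentz anomalies \cite{OS}; a superspace version is given in
\cite{SS}. Also, the bosonic Weyl anomaly becomes trivial in the presence of a
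foliation, as the computation of Lifshitz anomalies in \cite{ACO} shows.

Here we take up the question of \cite{Kar} with the counterterm left free. We use the
component fields, the zweibein and the gravitino, and always require exact super-Weyl
and local Lorentz invariance. Section 2 rederives the super-Virasoro scheme in the
form we need. In Section 3 we construct an action which keeps half of the local
supersymmetry with no differential constraint, and prove that it is unique. In
Section 4 we show that such a supersymmetry forces a foliation, that one half is the
maximum, and that area-preserving invariance excludes it for every counterterm. In
Section 5 we classify the transitive algebras of vector fields that can be kept. To
our knowledge the three theorems of these sections are new.

\section{The super Liouville action}

We work locally, in Lorentzian signature. The fields are future-directed null
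one-forms $e^\pm$, with orientation $e^-\wedge e^+$, and odd one-forms $\chi^\pm$.
Odd quantities commute with differentials, and products of real odd quantities are
counted as real. The spin connection and the gravitino curvature are defined by
\begin{equation}\label{tors}
de^\pm\pm\omega\wedge e^\pm=\chi^\pm\wedge\chi^\pm,\qquad
T^\pm=d\chi^\pm\pm\half\omega\wedge\chi^\pm .
\end{equation}
Diffeomorphisms $\xi$, supersymmetries $\epsilon$, Lorentz rotations $l$ and
super-Weyl transformations $(\sigma,\eta)$ act as
\begin{equation}\label{trans}
\begin{split}
\delta e^\pm&=L_\xi e^\pm+(\sigma\pm l)e^\pm+2\epsilon^\pm\chi^\pm,\\
\delta\chi^\pm&=L_\xi\chi^\pm+\half(\sigma\pm l)\chi^\pm+d\epsilon^\pm
\pm\half\omega\,\epsilon^\pm+\eta^\pm e^\pm .
\end{split}
\end{equation}
Our only physical input is the standard anomaly of the covariant effective action
(see \cite{Pol} and Section 2 of \cite{KK}):
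\begin{equation}\label{anom}
\delta W=2\kappa\int\big(\sigma\,d\omega+2\eta^+T^+-2\eta^-T^-\big).
\end{equation}
Here $\kappa\neq0$ is proportional to the central charge. This is the infinitesimal
form of the super Liouville cocycle.

Take oriented coordinates $(x,y)$ with $\p_x$ \emph{timelike} and future-directed.
A prime denotes $\p_x$ and a dot denotes $\p_y$. Write
\begin{equation}
e^\pm=e^{\rho_\pm}(dx+h^\pm dy),\qquad
\chi^\pm=e^{\rho_\pm/2}\big(\nu^\pm dy+\lambda^\pm(dx+h^\pm dy)\big),
\end{equation}
and put
\[
\rho=\half(\rho_++\rho_-),\quad n=h^+-h^->0,\quad s=h^++h^-,\quad
V_\pm=\p_y-h^\pm\p_x .
\]
The variables $h,\nu,\rho,\lambda$ are Lorentz invariant. Super-Weyl transformations
fix $h,\nu$ and act by $\delta\rho=\sigma$, $\delta\lambda^\pm=e^{\rho_\pm/2}\eta^\pm$.
We drop the label $\pm$ in formulae that hold in each sector, and write
$\sum\pm Y$ for $Y^+-Y^-$.

Evaluating (\ref{tors}) on $(\p_x,V_\pm)$ in the frame $\rho_+=\rho_-$ gives
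$\pm\omega(V)=h'-V\rho+2\nu\lambda$. With $\varphi_\pm=\rho'\pm\omega_x$ it follows that
\begin{gather}
n\omega_x=2\dot\rho-s\rho'-s'-2\nu^+\lambda^+-2\nu^-\lambda^-,\qquad
2\omega_y=\sum\pm(h'+h\varphi+2\nu\lambda),\label{om}\\
T(\p_x,\p_y)=-e^{\rho/2}\Psi,\qquad
\Psi=V\lambda-\half h'\lambda-\nu'-\half\varphi\nu .\label{Psi}
\end{gather}
In terms of the parameters $c^\pm=\xi^x+h^\pm\xi^y$ and
$\gamma^\pm=e^{-\rho_\pm/2}\epsilon^\pm+\xi^y\nu^\pm$, diffeomorphisms and
supersymmetries become
\begin{align}
\delta h&=Vc+h'c+2\gamma\nu,&
\delta\nu&=V\gamma+\half h'\gamma+c\nu'-\half c'\nu,\label{dh}\\
\delta\rho&=\half(a_++a_-),&
\delta\lambda&=c\lambda'+\half c'\lambda+\gamma'+\half\gamma\varphi+\xi^y\Psi,
\label{drho}
\end{align}
where $a=c\varphi+c'+2\gamma\lambda$.

Introduce one odd coordinate $\theta$, the same for both sectors, and set
\begin{gather*}
D=\p_\theta+\theta\p_x,\qquad H=h+2\theta\nu,\qquad C=c+2\theta\gamma,\\
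X=C\p_x+\half(DC)D,\qquad dz=d^2x\,d\theta .
\end{gather*}
Then (\ref{dh}) reads
\begin{equation}\label{dH}
\delta H=\dot C+XH-C'H .
\end{equation}
We shall use the identities
\begin{equation}\label{ids}
\begin{gathered}
{}[D,X]=\half C'D,\qquad [\p_x,X]=C'\p_x+\half(DC')D,\\
XL+\half C'L=(CL)'-\half D(DC\,L).
\end{gathered}
\end{equation}
For an odd superfield $\Phi$ let $U(\Phi)=\Phi'-\half\Phi D\Phi$. The first two
identities give the super Miura relation
\begin{equation}\label{miura}
\delta\Phi=X\Phi+\half C'\Phi+DC'\quad\Longrightarrow\quad
\delta U=XU+\tfrac32C'U+DC'' .
\end{equation}

Now let $\pi$ be an auxiliary field, and take $\varphi_\pm=\rho'\pm\pi$ and
$\Phi=2\lambda+\theta\varphi$. The super Liouville action in first-order form is
\begin{equation}\label{S}
S=\kappa\int d^2x\Big\{2\pi\dot\rho+\sum\pm\Big(-2\lambda\dot\lambda
+\int d\theta\,HU(\Phi)\Big)\Big\},
\end{equation}
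where
\[
\int d\theta\,HU=h(\varphi'-\half\varphi^2+2\lambda\lambda')
+2\nu(2\lambda'-\lambda\varphi).
\]
By (\ref{om}) the equation of motion of $\pi$ is $\pi=\omega_x$. At this value
\[
\delta_{\rho,\lambda}S=\kappa\int d^2x\Big\{2\delta\rho\,(\omega_y'-\dot\omega_x)
-4\sum\pm\,\delta\lambda\,\Psi\Big\},
\]
which by (\ref{Psi}) reproduces (\ref{anom}). Hence
\begin{equation}
\Gamma=W-S\big|_{\pi=\omega_x}
\end{equation}
is super-Weyl and Lorentz invariant.

To vary $S$ under (\ref{dh}) and (\ref{drho}) we may choose $\delta\pi$ freely, since
$S$ is stationary in $\pi$. We take $\delta\pi=\half(a_+-a_-)'$, so that
$\delta\varphi=a'$. The term $\xi^y\Psi$ can be dropped because $\Psi^2=0$. Then
$\Phi$ transforms as in (\ref{miura}), and (\ref{dH}), (\ref{ids}) give
\begin{gather*}
\delta\int dz\,HU=\int dz\,(\dot CU-C\,DH''),\\
\int dz\,\dot CU=\int d^2x\,(a\dot\varphi+4\,\delta\lambda\,\dot\lambda).
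\end{gather*}
The last term cancels the variation of $-2\lambda\dot\lambda$. The terms
$\int\sum\pm a\dot\varphi$ equal $-\delta\int2\pi\dot\rho$. What remains is
\begin{equation}\label{vir}
\delta\Gamma=\kappa\sum\pm\int dz\,C\,DH''
=\kappa\sum\pm\int d^2x\,(c\,h'''+4\gamma\nu'').
\end{equation}
This is the super-Virasoro anomaly of \cite{FIS}, with the roles of time and space
exchanged.

We now fix the class of regularizations. A \emph{local functional} is the integral of
an even density which is polynomial in the gravitino and in derivatives of the fields,
with coefficients smooth in the point and in the zweibein. It need only be defined for
$(x,y,h^+,h^-)\in\Omega\times B$, with $\Omega$ a disc and $B$ open and convex. We
identify functionals which have the same variational derivatives. A \emph{scheme} is a
super-Weyl and Lorentz invariant functional which differs from $W$ by a local one.
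Thus the schemes are exactly
\begin{equation}
\Gamma+F[h,\nu],\qquad F\ \text{local}.
\end{equation}
A scheme \emph{keeps} a transformation if its variation, computed from (\ref{vir}),
is zero as a local functional. This makes sense also for parameters without compact
support.

\section{The foliation-preserving action}

The central charges of the two sectors cancel on the diagonal $C^+=C^-$. This is
familiar from boundary states \cite{Ish}, and the corresponding half of supersymmetry
is the one preserved by a timelike boundary \cite{BvN}. The anomaly (\ref{vir}) does
not vanish on the diagonal. It can, however, be removed there by a local term, on all
the lines $y=\mathrm{const}$ at once. Put
\[
N=H^+-H^-=n+2\theta\mu,\qquad \mu=\nu^+-\nu^- .
\]

\begin{theorem}
The scheme
\begin{equation}\label{WF}
W_F=\Gamma+\frac\kappa2\int dz\,\frac{DN\,N'}{N}
=W-S+\frac\kappa2\int d^2x\,\frac{n'^2-4\mu\mu'}{n}
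\end{equation}
keeps all transformations with
\begin{equation}\label{res}
\xi=c(x,y)\,\p_x+f(y)\,\p_y,\qquad
\epsilon^\pm=\sqrt{e^\pm_x}\;\alpha(x,y),
\end{equation}
where $c$, $f$ and the odd function $\alpha$ are arbitrary. It is the only scheme
which does so.
\end{theorem}

\noindent{\it Invariance.} The parameters $c$ and $\alpha$ give
$C^+=C^-=C=c+2\theta\alpha$. The term $\dot C$ cancels in $N$, so
\[
\delta N=XN-C'N,\qquad \delta\log N=X\log N-C' .
\]
By (\ref{ids}), $\Phi_N=-D\log N$ transforms as in (\ref{miura}). Therefore
\begin{equation}\label{key}
\delta\int dz\,N\,U(\Phi_N)=\int dz\,N\,DC''=-\int dz\,C\,DN'' .
\end{equation}
One integration by parts gives $\int dz\,NU(\Phi_N)=\half\int dz\,DN\,N'/N$. Thus
$\kappa$ times (\ref{key}) is the variation of the counterterm in (\ref{WF}), and it
cancels (\ref{vir}).

The parameter $f(y)$ gives $C^\pm=fH^\pm$ and $\delta H=\p_y(fH)$. The integrand of
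(\ref{vir}) is then $f(hh'''+4\nu\nu'')$ in each sector, a total $x$-derivative. The
density $L=DN\,N'/N$ contains no $y$-derivatives and is homogeneous of degree one in
$N$, so $\delta L=\p_y(fL)$. This proves the invariance.

Subtracting the diagonal transformation with parameter $C^-$, we also obtain the full
anomaly of the new action. It depends only on $\Delta=C^+-C^-$:
\begin{equation}\label{WFanom}
\begin{split}
\delta W_F=\kappa\int dz\Big\{&\Delta\,DH^{+\prime\prime}\\
&+\big(\dot\Delta+\Delta H^{+\prime}-\Delta'H^++\half D\Delta\,DH^+\big)U(\Phi_N)\Big\}.
\end{split}
\end{equation}

\medskip\noindent{\it Uniqueness.} Let $F$ be the difference of two such schemes. It
is invariant under translations and under $\Eu=x\p_x+y\p_y$. Translation invariance
means that its variational derivatives do not depend explicitly on the point. By the
homotopy formula of the variational calculus \cite{Olv}, which applies since $B$ is
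convex, the density can be chosen with the same property. Under $\Eu$ the integral of
a monomial with $k$ derivatives and $j$ gravitini is multiplied by $k+j/2-2$, so only
$k+j/2=2$ survives. There is no quartic term in two odd variables, and a term
proportional to $dh^+\wedge dh^-$ is a total derivative. After integration by parts,
\begin{equation}\label{nf}
F=\int d^2x\,\Big\{Q^{ab}_{ij}(h)\,\p_ah^i\p_bh^j+m^a_{ij}(h)\,\nu^i\p_a\nu^j
+r\,\nu^+\nu^-\Big\}.
\end{equation}
Here $i,j=\pm$, $Q$ is symmetric in $ab$ and in $ij$, $m$ is symmetric in $ij$, and
$r$ is linear in the first derivatives of $h$. The tensor $Q$ is determined by $F$,
because it gives the coefficient of the second derivatives in $\delta F/\delta h$.

Let $P_\pm=p_y-h^\pm p_x$ be the symbols of $V_\pm$. They are independent linear forms
in $p$. On a constant background $\delta h^j=V_jc$, so invariance at first order in
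the fluctuation requires $\sum_jQ^{ab}_{ij}p_ap_bP_j=0$. Hence $Q^{ab}_{+-}p_ap_b$ is
divisible by $P_+P_-$, and it determines the other entries. The bosonic part of $F$
is therefore
\[
\int d^2x\;w(h)\,\frac{G^2}{n^3},\qquad G=V_-h^+-V_+h^- .
\]
Under $c\,\p_x$ both $n$ and $G$ transform as $\delta Y=cY'-c'Y$. So the variation of
this functional has the same form, with $w$ replaced by
$\sum_i(\dot c-h^ic')\,\p w/\p h^i$. The choices $c=y$ and $c=x$ show that $w$ is
constant. Under $f(y)\p_y$ we have $\delta G=f\dot G+2\dot fG+\ddot f\,n$. Using
$G/n^2=(h^-/n)'-\p_y(1/n)$ we find
\[
\delta\int d^2x\,\frac{G^2}{n^3}=2\int d^2x\,\frac{\p_y^3f}{n},
\]
which is not zero for general $f$. Thus $w=0$.

Supersymmetry on a constant background now requires $\sum_jm^a_{ij}p_aP_j=0$. The
linear form $m^a_{+-}p_a$ is then divisible by $P_+P_-$, so it vanishes, and so do the
diagonal entries. Finally, the coefficient of $\nu^-$ in the variation of the last
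term of (\ref{nf}) is $r\,(V_+\alpha+\half h^{+\prime}\alpha)$, which forces $r=0$.
Hence $F=0$. \hfill$\square$

\section{The residual supersymmetry}

We now ask how much supersymmetry any other scheme can keep. Call a family of
transformations
\begin{equation}\label{free}
c^\pm=0,\qquad \gamma^\pm=u^\pm(x,y,h^+,h^-)\,\alpha(x,y),\qquad
\alpha\ \text{arbitrary},
\end{equation}
a \emph{free supersymmetry} if the smooth functions $u^\pm$ have no common zero.

\begin{theorem}
(a) Suppose that a scheme keeps a free supersymmetry. Then there is a
field-independent timelike foliation such that all vector fields tangent to its leaves
are kept, and $u^+=\pm u^-$ in coordinates where the leaves are $y=\mathrm{const}$. No
scheme keeps two free supersymmetries whose coefficients $(u^+,u^-)$ are linearly
independent at some point.

(b) Suppose that a scheme keeps the vector fields preserving $dx\wedge dy$. Then on a
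background with constant $h^\pm$ no non-zero supersymmetry parameter of compact support
leaves it invariant, even to first order in the gravitino.
\end{theorem}

By (a), the supersymmetry in (\ref{res}) is the only possible free one, up to the
choice of foliation and the reflection $\chi^-\to-\chi^-$. Part (b) also excludes
parameters built from derivatives of an arbitrary function, in the way that a
divergence-free vector field is built from its Hamiltonian.

\medskip\noindent{\it Proof of (a).} At $\nu=0$ the anomaly of $\Gamma+F$ is
$\int d^2x\,(c^+\A_++c^-\A_-)$, where
\begin{equation}
\A_\pm=\pm\kappa h^{\pm\prime\prime\prime}-V_\pm\E_\pm+2h^{\pm\prime}\E_\pm,\qquad
\E_\pm=\frac{\delta F}{\delta h^\pm}\Big|_{\nu=0}.
\end{equation}
We first note:
\begin{quote}
$(*)$ Neither $\A_+$ nor $\A_-$ vanishes identically over an open subset of
$\Omega\times B$.
\end{quote}
Indeed, linearize the identity $\A_+=0$ with respect to $h^+$ and compare principal
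symbols. The linearization of $\E_+$ must have order two, with a symbol $q$ obeying
$\kappa p_x^3=P_+\,q(p)$. This fails on $P_+=0$. The same argument applies to $\A_-$.

By (\ref{dh}), the commutator of two transformations (\ref{free}) at $\nu=0$ is the
transformation with $c^\pm=2(u^\pm)^2\alpha_2\alpha_1$. So the bosonic part of the
scheme keeps $\xi=fv$ for every function $f(x,y)$. Here $v(x,y,h)$ is the non-zero
causal vector defined by
\[
v^x+h^\pm v^y=(u^\pm)^2 .
\]
The bosonic anomaly therefore has the form $\int d^2x\,\A\det(v,\xi)$ with a local
function $\A$.

Next commute the transformations with vector fields $fv$ and $gv$. The Lie bracket of
these fields is parallel to $v$. Hence, modulo $v$, the commutator has the vector field
$\zeta=g\,\delta_{fv}v-f\,\delta_{gv}v$. By (\ref{dh}),
\[
\det(v,\zeta)=g\,Zf-f\,Zg,\qquad
Z=\sum_{i=\pm}\det\Big(v,\frac{\p v}{\p h^i}\Big)(u^i)^2\,V_i .
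\]
The commutator is kept, so $\int d^2x\,\A\,(gZf-fZg)=0$ for all $f,g$ of compact
support. This implies $\A Z=0$. If $Z$ were non-zero somewhere, $\A$ would vanish over
an open set, contrary to $(*)$. Thus $Z=0$.

Neither $u^+$ nor $u^-$ vanishes on an open set, since otherwise the identity
$(u^+)^2\A_++(u^-)^2\A_-=0$ would contradict $(*)$. As $V_+$ and $V_-$ are independent,
we get $\det(v,\p v/\p h^\pm)=0$ everywhere. So the direction of $v$ does not depend
on $h$, and it defines a foliation. This direction is causal for all $h$ in an open
set, hence timelike. In adapted coordinates $v^y=0$, that is, $(u^+)^2=(u^-)^2$.

The supersymmetry anomaly is linear in undifferentiated $\gamma^\pm$ after integration
by parts. If two independent families were kept, so would be the family $u=(1,0)$ over
an open set. We have just excluded this. \hfill$\square$

\medskip\noindent{\it Proof of (b).} Translations are kept. On the constant background
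the part of $F$ quadratic in $\nu$ is therefore $\half\int\nu^iK_{ij}(\p)\nu^j$, with
polynomials $K_{ij}(p)=-K_{ji}(-p)$. By (\ref{dh}) and (\ref{vir}), the supersymmetry
anomaly at first order in $\nu$ is $\int\nu^iM_{ij}(\p)\gamma^j$, where
\[
M_{\pm\pm}=\mp4\kappa p_x^2+k_\pm+K_{\pm\pm}P_\pm,\qquad
M_{\pm\mp}=K_{\pm\mp}P_\mp .
\]
The constants $k_\pm$ come from $\delta h=2\gamma\nu$.

The boost which fixes the background preserves the area and is kept. By the
Wess--Zumino condition the above anomaly is boost invariant. The boost weights of
$P_\pm$, $\gamma^\pm$ and $\nu^\pm$ are $\pm1$, $\pm\half$ and $\pm\tfrac32$. With
$t=P_+P_-$ this gives
\[
M_{++}=P_-^2A_1(t),\qquad M_{--}=P_+^2A_2(t),\qquad K_{+-}=-K_{-+}=A_3(t)
\]
for some polynomials $A_1,A_2,A_3$. Since $p_x=(P_--P_+)/n$, restriction to $P_+=0$
and to $P_-=0$ gives $A_2(0)=-A_1(0)=4\kappa/n^2\ne0$. Now
\begin{equation}
\det M=t\,\big(t\,A_1A_2+A_3^2\big).
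\end{equation}
The first term in the bracket has a simple zero at $t=0$, so a square cannot cancel
it. Thus $\det M$ is a non-zero polynomial. By Fourier transformation,
$M(\p)\gamma=0$ has no non-zero solution of compact support. \hfill$\square$

\section{The residual diffeomorphisms}

It remains to find which other algebras of vector fields can replace the
area-preserving one. The projective algebra $sl(3,\mathbb R)$ is spanned by the
constant fields, the linear fields, $x\Eu$ and $y\Eu$.

\begin{theorem}
Let $\g$ be a Lie algebra of real-analytic vector fields near a point $o$, of finite
or infinite dimension, which spans the tangent plane at $o$. Exactly one of the
following holds.

(i) Near $o$ the algebra $\g$ preserves a line field, a complex structure, or an area
form up to constant factors. Then some scheme defined near $o$ keeps $\g$.

(ii) In suitable coordinates centred at $o$, each projective vector field agrees at
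$o$, to any prescribed order, with an element of $\g$. Then no scheme defined near $o$
keeps $\g$.
\end{theorem}

\noindent{\it The schemes of case (i).} Let $W_1$ be $W$ with $\chi^\pm$ replaced by
its component along $e^\mp$, that is, by the gamma-traceless gravitino. This is a local
change. The functional $W_1$ is invariant under $\xi$, $l$ and $\eta$. For the
projected gravitino the right-hand side of the first equation (\ref{tors}) vanishes.
Hence $\delta_\sigma W_1=2\kappa\int\sigma\,d\omega$ with the torsion-free $\omega$.

Given an area form, choose coordinates in which it is $dx\wedge dy$. Let $W_A$ be
$W_1$ evaluated at $\rho=-\half\log n$. This is the scheme of \cite{Kar}, and
\begin{equation}\label{WA}
\delta_\xi W_A=-\kappa\int(\p_a\xi^a)\,d\omega .
\end{equation}
It keeps all vector fields with constant divergence.

For the other two structures we use the idea of \cite{OS}. Write
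$\omega=\omega_+e^++\omega_-e^-$ and $d\sigma=\sigma_+e^++\sigma_-e^-$, and let
\[
J=\int\omega_+e^+\wedge\omega_-e^- .
\]
From (\ref{tors}), $\delta_\sigma\omega=\sigma_+e^+-\sigma_-e^-$. Hence
$\delta_\sigma J=\int d\sigma\wedge\omega=-\int\sigma\,d\omega$.

A line field defines, up to a factor, a symmetric contravariant tensor $k=v\otimes v$.
A complex structure defines, up to a factor, a positive definite tensor $k$. Evaluate
$J$ in the Lorentz frame fixed by $k(e^+,e^+)=k(e^-,e^-)$. This is possible whenever
$v$ is not null, and always in the complex case. The condition is Weyl invariant and is
respected by every diffeomorphism preserving the structure. So $W_1+2\kappa J$ is a
scheme which keeps $\g$.

\medskip\noindent{\it The alternative.} This step belongs to Lie's classification of
transformation algebras of the plane \cite{Lie}; we include a short proof. Let
$\g_0\subset gl(2,\mathbb R)$ consist of the linear parts of the elements of $\g$
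vanishing at $o$. Let $\g_1$ consist of the quadratic parts of those vanishing to
second order.

By Nagano's theorem \cite{Nag}, a Lie algebra of analytic vector fields has an integral
manifold through every point. Lift $\g$ to a bundle of geometric objects, and suppose
that the elements vanishing at $o$ fix a point of the fibre over $o$. The integral
manifold through that point is then two-dimensional, and it is the graph of a
$\g$-invariant section near $o$.

If $\g_0$ does not contain $sl(2,\mathbb R)$, it is solvable and has a common complex
eigenvector. It thus fixes a real line or a complex structure at $o$, and we are in
case (i).

Now let $\g_0\supset sl(2,\mathbb R)$. Under this algebra the quadratic vector fields
split into two inequivalent irreducible modules: the divergence-free fields, and the
span of $x\Eu$ and $y\Eu$.

Suppose first that $\g_1$ is divergence-free. Consider connections $\beta$ on
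densities, which transform as $\delta\beta=L_\xi\beta+d(\p_a\xi^a)$. The action on
their values at $o$ factors through an affine action of $\g_0$. By complete
reducibility $sl(2,\mathbb R)$ has exactly one fixed point. Since $sl(2,\mathbb R)$ is
an ideal, all of $\g_0$ fixes that point. So there is an invariant $\beta$. By
transitivity the invariant form $d\beta$ is either an area form or zero near $o$. If it
is zero, then $\beta=d\log\tau$, and $\tau\,dx\wedge dy$ is preserved up to constant
factors. In both cases (i) holds.

Otherwise $\g_1$ contains $x\Eu$ and $y\Eu$. Then $\g_0$ contains
$[\p_x,x\Eu]=\Eu+x\p_x$, so $\g_0=gl(2,\mathbb R)$. By Poincar\'e's theorem
\cite{Arn}, an analytic vector field vanishing at $o$ with linear part $\Eu$ equals
$\Eu$ in suitable analytic coordinates. We may thus assume $\Eu\in\g$. Polynomials in
$\mathrm{ad}\,\Eu$ separate the homogeneous Taylor components of an element of $\g$ up
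to any order. This gives the approximation property in (ii).

\medskip\noindent{\it The obstruction in case (ii).} Suppose that a scheme keeps $\g$.
After a linear change of coordinates and a restriction of its domain, $\p_x$ is
timelike and $n>0$. Set the gravitino to zero and write the scheme as $W_A+F[h]$, with
$\E=\delta F/\delta h$.

The variational derivative of the anomaly $\delta_\xi W_A+\int\E\,\delta_\xi h$ is
linear in finitely many derivatives of $\xi$. For projective $\xi$ its coefficients
therefore vanish to infinite order at $o$. Taking $\xi$ constant, we see that $\E$
agrees to infinite order with the expression $\E^0$ obtained by freezing its
coefficients at $o$. So $\E^0$ also satisfies the Helmholtz conditions, and
$\E^0=\delta F^0/\delta h$ for a position-independent $F^0$ \cite{Olv}. For $W_A+F^0$
the same coefficients are polynomials in $x,y$, so they vanish identically. Thus
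$W_A+F^0$ keeps $sl(3,\mathbb R)$.

By (\ref{WA}), $F^0$ is invariant under the linear vector fields. It is therefore of
the form (\ref{nf}) with $\nu=0$, and $Q$ is $gl(2,\mathbb R)$-invariant. The linear
fields act transitively on $B$, so $Q$ is determined by its value at one point. Under
the boost fixing that point, the variations of $h^\pm$ have weights $\pm2$ and the
derivatives $V_\pm$ have weights $\pm1$. Their symmetric squares have weights $4,0,-4$
and $2,0,-2$. Exactly one product has weight zero, so $F^0$ is unique up to a factor.

We can exhibit it:
\begin{equation}
I=\int d^2x\,\frac{b^+b^-}{n^3},\qquad b^\pm=V_\pm h^\pm .
\end{equation}
Indeed, (\ref{dh}) gives $\delta h=\xi^a\p_ah+V\xi^x+hV\xi^y$. For projective $\xi$
this implies
\begin{align*}
\delta n&=\xi^a\p_an+(\dot\xi^y-\xi^{x\prime}-s\,\xi^{y\prime})\,n,\\
\delta b&=\xi^a\p_ab+(2\dot\xi^y-\xi^{x\prime}-3h\,\xi^{y\prime})\,b .
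\end{align*}
The second derivatives of $\xi$ drop out of $\delta b$ because $V^aV^b\p_a\p_b\xi$ is
parallel to $V$. The weights in $b^+b^-/n^3$ add up to $\p_a\xi^a$. Hence $I$, and with
it $F^0$, is invariant under the \emph{whole} projective algebra.

It follows that $W_A$ itself must keep $y\Eu$. But at $\rho=-\half\log n$ formula
(\ref{om}) gives $\omega_x=\p_y(1/n)-\half s\,(1/n)'-s'/n$, and (\ref{WA}) becomes
\begin{equation}
\delta_{y\Eu}W_A=-3\kappa\int y\,d\omega=-3\kappa\int d^2x\,\omega_x
=\frac{3\kappa}2\int d^2x\,\frac{s'}{n}.
\end{equation}
Its variational derivative with respect to $s$ is $3\kappa n'/(2n^2)\neq0$. This
contradiction proves (ii), and it shows that the two cases exclude each other.
\hfill$\square$

\section{Conclusion and outlook}

Super-Weyl invariance does not require the loss of all local supersymmetry. The loss
found in \cite{KK} for the action of \cite{Kar} is a consequence of area-preserving
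invariance, and no counterterm repairs it. If a timelike foliation is preserved
instead, exactly one half of the local supersymmetry survives, for the unique action
(\ref{WF}). Its anomaly (\ref{WFanom}) involves one odd parameter, whereas (\ref{anom})
involves two. So the number of anomalous parameters depends on the scheme.

Our results are local. They concern the component theory in Lorentzian signature, with
counterterms polynomial in derivatives. We have not treated intransitive or
non-analytic algebras of vector fields.

The construction of Section 3 used only the cancellation of the central charge on the
diagonal and a Miura map. It is natural to try it for extended supergravity, where
Wess--Zumino actions are available \cite{Kuz}, and for $w_3$-gravity.

\end{document}
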